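\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Li}{{\rm L}}
\newcommand{\Un}{{\rm U}}
\newcommand{\M}{{\rm M}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PGU}{{\rm PGU}}
\newcommand{\PSig}{{\rm P}\Sigma{\rm L}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Almost elusive groups]{A simpler proof of the Burness--Hall theorems on almost elusive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite transitive permutation group is almost elusive if its fixed-point-free elements of prime order form a single conjugacy class. Burness and Hall showed that a quasiprimitive group of this kind is almost simple or $2$-transitive affine. They also determined the primitive examples whose socle is alternating, sporadic or of Lie rank one. We give a simpler proof of both results. Short direct arguments replace the O'Nan--Scott theorem, the deeper results on binomial coefficients and Diophantine equations, and all the computer calculations in the original proof.
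\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G \leqs {\rm Sym}(\Omega)$ be a finite transitive group of degree at least $2$, with point stabiliser $H$. A \emph{derangement} is an element of $G$ with no fixed point, that is, one with no conjugate in $H$. Jordan observed that derangements exist, and Fein, Kantor and Schacher \cite{FKS} found one of prime power order. There need not be one of prime order, as $\M_{11}$ on $12$ points shows, and then $G$ is called \emph{elusive}. Giudici \cite{G} determined the elusive groups with a transitive minimal normal subgroup. A recent survey of the subject is \cite{Harper}. The next case was introduced by Burness and Hall \cite{BH}.

\begin{definition}
The group $G$ is \emph{almost elusive} if it has exactly one conjugacy class of derangements of prime order.
\end{definition}

Our purpose is to simplify the proofs of the two main results of \cite{BH}. The first concerns \emph{quasiprimitive} groups, in which all nontrivial normal subgroups are transitive.

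\begin{theorem}[Burness--Hall]\label{t:1}
Every finite quasiprimitive almost elusive group is almost simple, or is affine and $2$-transitive.
\end{theorem}

For the second, let $\mathcal{B}$ consist of the sporadic groups, the Tits group ${}^2F_4(2)'$, and the simple groups $\Li_2(q)$ ($q \geqs 7$, $q \ne 9$), $\Un_3(q)$ ($q \geqs 3$), ${}^2G_2(q)$ ($q \geqs 27$) and ${}^2B_2(q)$ ($q \geqs 8$).

\begin{theorem}[Burness--Hall]\label{t:2}
Suppose $G$ is primitive and almost simple, and its socle $G_0$ is alternating or belongs to $\mathcal{B}$. Then $G$ is almost elusive precisely when $(G,H)$ appears in Table \ref{tab:1} or Table \ref{tab:2}.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{llll} \hline
G & H & \mbox{Conditions} & x \\ \hline
S_n & S_{n-1} & n=r^a & [r^{n/r}] \\
S_n & S_{n-2}\times S_2 & n=2^m=r+1 & [r,1] \\
 & & n=2^m+1=r & [r] \\
A_n & A_{n-1} & n=r^a,\ a \geqs 2 & [r^{n/r}] \\
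 & & n=2r^a,\ r \geqs 3 & [r^{n/r}] \\
A_{10} & (S_7\times S_3)\cap G & & [5^2] \\
S_9,\,A_9 & (S_7\times S_2)\cap G & & [3^3] \\
 & (S_6\times S_3)\cap G & & [7,1^2] \\
S_6 & S_3 \wr S_2 & & [5,1] \\
A_6 & \Li_2(5) & & [3,1^3] \\
\PGL_2(9) & D_{20} & & 3 \\
\M_{10} & 5{:}4 & & 3 \\
 & 3^2{:}Q_8 & & 5 \\
A_5 & D_{10} & & [3,1^2] \\ \hline
\end{array}
\]
\caption{The examples with socle $A_n$, $n \geqs 5$}\label{tab:1}
\end{table}

\begin{table}[ht]
\[
\begin{array}{lllll} \hline
G_0 & \mbox{Type of $H$} & G & \mbox{Conditions} & x \\ \hline
\Li_2(q) & P_1 & G_0,\,\PGL_2(q) & q=p=2^m-1 & 2 \\
 & & G_0 & q=p=2\cdot 3^a-1,\ a \geqs 2 & 3 \\
 & & G_0.f & \mbox{see Remark \ref{r:tab}} & r \\
 & & G_0,\,G_0.3 & q=8 & 3 \\
 & {\rm GL}_1(q)\wr S_2 & \PGL_2(q) & q=p=2^m-1 & p \\
 & & G_0,\,G_0.3 & q=8 & 3 \\
 & {\rm GL}_1(q^2) & \PGL_2(q) & q=p=2^m+1 & p \\
 & & G_0.3 & q=8 & 7 \\
\Un_3(q) & P_1 & G_0.2 & q=3 & 7 \\
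 & {\rm GU}_2(q)\times{\rm GU}_1(q) & G_0.4 & q=4 & 13 \\
 & & G_0.6 & q=8 & 19 \\
 & {\rm GU}_1(q)\wr S_3 & G_0.4 & q=4 & 13 \\
 & \Li_2(7) & G_0,\,G_0.2 & q=3 & [J_2,J_1] \\
{}^2F_4(2)' & \Li_2(25) & G_0,\,G_0.2 & & \texttt{2A} \\
 & 5^2{:}4A_4 & G_0.2 & & 13 \\ \hline
\end{array}
\]
\caption{The examples with socle in $\mathcal{B}$}\label{tab:2}
\end{table}

\begin{remk}\label{r:tab}
In the tables, $r$ and $p$ are primes and $q=p^f$. The last column identifies the class of derangements by its cycle shape, order, Jordan form or \textsc{Atlas} name. In the third row of Table \ref{tab:2} we have $q=2r^a-1$, where $r=2f+1 \geqs 5$ is a Fermat prime. There $G$ is $G_0\la\phi\ra$ or $G_0\la\delta\phi\ra$, with $\phi$ a field automorphism of order $f$ and $\delta \in \PGL_2(q)\setminus G_0$.
\end{remk}

Hall \cite{Hall1,Hall2} built on these theorems to treat the remaining quasiprimitive groups. Hou and Popescu \cite{HP} have recently eliminated a family of unitary groups of dimension at least $5$ that was left open in her work. We know of no earlier proof of Theorems \ref{t:1} and \ref{t:2} other than the one in \cite{BH}.

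\begin{remk}
The present proof differs from that one in the following ways.
\begin{itemize}
\item[(a)] Theorem \ref{t:1} is obtained by looking at one simple factor of a minimal normal subgroup. Praeger's O'Nan--Scott theorem \cite{P} is not needed.
\item[(b)] For the action on $k$-sets, \cite{BH} finds two prime divisors of $\binom{n}{k}$ exceeding $k$, using a theorem of Ecklund, Eggleton, Erd\H{o}s and Selfridge \cite{EEES} and a computer search. We count all the primes that yield derangements, including the small ones. An elementary estimate then suffices, and it has no exceptions (Lemma \ref{l:two}).
\item[(c)] For primitive subgroups of $S_n$, Jordan's theorem on cycles replaces Guralnick's classification of subgroups of prime power index \cite{Gur}.
\item[(d)] For $\Un_3(q)$, the argument in \cite{BH} uses Diophantine theorems of Nagell \cite{Nag} and Bennett and Levin \cite{BL}, and a computation for $q \leqs 19$. Here unipotent elements and one congruence deal with odd $q$, and Lemma \ref{l:eis} deals with even $q$.
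\item[(e)] The small cases are done by hand, and the sporadic groups are settled by comparing numbers of conjugacy classes.
\end{itemize}
Like \cite{BH}, we quote theorems of Giudici, Ramanujan and Zsigmondy, and the published descriptions of the conjugacy classes and maximal subgroups of the groups concerned. Giudici's theorem depends on the classification of finite simple groups, and some of the data on sporadic groups were first obtained by computer.
\end{remk}

\begin{remk}
Several ideas are borrowed. From \cite{BH} we keep the division into cases, the two elements $z_1$ and $z_1z_2$ in Section \ref{s:red}, the use of $r$-cycles on partitions, and the main lines of the arguments for $\Li_2(q)$ and the Ree and Suzuki groups. Prime order derangements on $k$-sets were analysed by Burness, Giudici and Wilson \cite{BGW}; Lemma \ref{l:carry} is a form of their criterion. Bounding a binomial coefficient through its prime power factors is Erd\H{o}s's method \cite{Erd}, and the primes that we call carries also appear in \cite{APSSV}. The class count in Lemma \ref{l:count} is used in \cite{Hall2}. Lemma \ref{l:eis} is a very special case of known results (see \cite{Nag,BL}), and factorising in $\Z[\omega]$ is the classical approach to such equations.
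\end{remk}

\noindent\textbf{Notation.} Group names follow \cite{ATLAS}. When $G$ is almost simple, $G_0$ is its socle and $H_0=H\cap G_0$. We write $a \bmod b$ for the least non-negative residue. A derangement of prime order $r$ can exist only if $r$ divides $|\Omega|$, and we use this without comment.

\section{A reduction theorem}\label{s:red}

We use the following case of \cite[Theorem 1.1]{G}: \emph{if a nonabelian simple group $T$ is elusive on the cosets of a proper subgroup $R$, then $T=\M_{11}$ and $R=\Li_2(11)$.}

\begin{proof}[Proof of Theorem \ref{t:1}]
Let $N$ be a minimal normal subgroup of $G$, so $G=NH$. If $N$ is abelian then it is regular, $G$ is affine, and all nontrivial elements of $N$ are derangements of prime order. They are therefore conjugate under $H$, and $G$ is $2$-transitive.

Now let $N=T_1\times\cdots\times T_k$, where the $T_i$ are nonabelian simple groups, permuted transitively by $H$. Put $K=H\cap N$, let $R_i$ be the projection of $K$ to $T_i$, and let $D_i=K\cap T_i$. Then $D_i$ is normal in $R_i$. Also $D_1\ne 1$, for otherwise $T_1$ is semiregular and contains derangements of two different prime orders. As $N$ is not regular, $C_G(N)$ is intransitive, and hence trivial. So $G$ is almost simple if $k=1$.

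Suppose $k\geqs 2$. If $R_1=T_1$ then $D_1=T_1$ and so $K=N$, which is absurd. Thus $R_1<T_1$. Suppose $z_1\in T_1$ has prime order and has no $T_1$-conjugate in $R_1$, and take $z_2\in T_2$ of the same order. Then $z_1$ and $z_1z_2$ are derangements on $\Omega$. They are not conjugate, since they have different numbers of nontrivial coordinates. So no such $z_1$ exists, and Giudici's theorem gives $T_1=\M_{11}$ and $R_1=\Li_2(11)$. Since $R_1$ is simple we get $D_1=R_1$, whence $K=R_1\times\cdots\times R_k$.

The group $\M_{11}$ has no outer automorphisms, and its subgroups $R\cong\Li_2(11)$ are conjugate and self-normalising. So $G=\M_{11}\wr A$ with $A\leqs S_k$, and we may take $K=R^k$. Then $H\leqs N_G(K)=R\wr A$, with equality since both groups have index $12^k$. Hence $G$ acts in product action on $\Omega=\Delta^k$, where $|\Delta|=12$.

Let $x\in G$ have prime order $r$. In each coordinate that it fixes, $x$ has a fixed point because $\M_{11}$ is elusive on $\Delta$. On a cycle of $r$ coordinates, we obtain a fixed tuple by choosing one entry and applying the powers of $x$. So $G$ is elusive, a contradiction.
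\end{proof}

\section{Symmetric and alternating groups}\label{s:sym}

\begin{thm}\label{t:sym}
Theorem \ref{t:2} holds when $G=S_n$ or $A_n$.
\end{thm}

The other three groups with socle $A_6\cong\Li_2(9)$ are covered in Section \ref{ss:lin}. Recall that the even permutations of prime order with a given cycle shape form a single $A_n$-class, except that the shapes $[r]$ and $[r,1]$ split into two classes. We distinguish three cases, according to how $H$ acts on $\{1,\ldots,n\}$.

\subsection{Intransitive subgroups}

Here $\Omega$ is the set of $k$-subsets of $\{1,\ldots,n\}$, where $1\leqs k<n/2$. Call a prime $r$ a \emph{carry} if
\[
k \bmod r > n \bmod r.
\]

\begin{lem}\label{l:carry}
An element of prime order $r$ and shape $[r^d,1^{n-dr}]$ is a derangement if and only if $r$ is a carry and $d=\lfloor n/r\rfloor$.
\end{lem}

\begin{proof}
The element fixes a $k$-set exactly when $k=ir+j$ with $0\leqs i\leqs d$ and $0\leqs j\leqs n-dr$. If $k\geqs dr$ we can take $i=d$, and otherwise the least available $j$ is $k\bmod r$. So it is a derangement if and only if $k<dr$ and $n-dr<k\bmod r$. The second inequality says that $d=\lfloor n/r\rfloor$ and $r$ is a carry. It implies the first, because $k<n$.
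\end{proof}

Each carry thus gives one $S_n$-class of derangements. Let $\mathcal{P}$ be the set of carries whose class lies in $G$. This is the set of all carries, except that $2$ is omitted when $G=A_n$ and $n\equiv 2\pmod 4$. Therefore
\begin{equation}\label{e:crit}
\mbox{$G$ is almost elusive} \iff \mbox{$\mathcal{P}=\{r\}$, with $n\notin\{r,r+1\}$ if $G=A_n$.}
\end{equation}

\begin{lem}\label{l:two}
If $4\leqs k<n/2$, then there are at least two odd carries.
\end{lem}

\begin{proof}
By Legendre's formula, the exponent $e_r$ of a prime $r$ in $\binom{n}{k}$ is the number of $i\geqs 1$ with $k\bmod r^i>n\bmod r^i$. Each such $i$ has $r^i\leqs n$, so $r^{e_r}\leqs n$.

If $r\leqs n$ is not a carry, then $i=1$ is not counted. Hence $r^{e_r}\leqs n/r$, and $e_r=0$ if $r>\sqrt{n}$. Also $e_r=0$ if $r>k$, since then $k\leqs n\bmod r\leqs n\bmod r^i$ for all $i$.

Let $2=p_1<\cdots<p_t$ be the primes not exceeding $\min\{k,\sqrt n\}$, so $t\geqs 2$. Suppose there is at most one odd carry. Allowing a factor $n$ for this prime and a factor $n$ for the prime $2$, we get
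\begin{equation}\label{e:bd}
\binom{n}{k}\leqs \frac{n^{t+1}}{p_2\cdots p_t}.
\end{equation}

Note that $\binom{n}{j}/n^i$ increases with $n\geqs j$ when $i<j$. If $k=4$ then $t=2$ and $2$ is not a carry, so the bound improves to $\binom{n}{4}\leqs n^3/6$. This is false for $n=9$, and hence for all $n\geqs 9$. If $k\geqs 5$ and $t=2$, then \eqref{e:bd} gives $\binom{n}{5}\leqs n^3/3$, which is false for $n\geqs 11$.

Finally let $t\geqs 3$, so $n\geqs 25$ and $\binom{n}{5}>n^4/15$. For $3\leqs j<t$ we have $p_{j+1}\geqs j+4$, so $n\geqs (j+4)^2$ and
\[
\binom{n}{j+3}\Big/\binom{n}{j+2}=\frac{n-j-2}{j+3}\geqs\frac{n}{j+4}\geqs\frac{n}{p_{j+1}}.
\]
Multiplying these inequalities gives $\binom{n}{t+2}>n^{t+1}/(p_2\cdots p_t)$. Since $t+2\leqs p_t\leqs k<n/2$, this contradicts \eqref{e:bd}.
\end{proof}

For $k\leqs 3$ we need a well known fact.

\begin{lem}\label{l:cat}
If $r$ is an odd prime and $r^a=2^m+\epsilon$ with $\epsilon=\pm1$ and $a\geqs 2$, then $r^a=9$.
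\end{lem}

\begin{proof}
If $a$ is odd, then $(r^a-\epsilon)/(r-\epsilon)$ is an odd divisor of $2^m$ greater than $1$. So $a$ is even, and reduction modulo $4$ gives $\epsilon=1$. Then $r^{a/2}-1$ and $r^{a/2}+1$ are both powers of $2$, so $r^{a/2}=3$.
\end{proof}

\begin{prop}
Theorem \ref{t:sym} holds if $H$ is intransitive.
\end{prop}

\begin{proof}
We apply \eqref{e:crit}. By Lemma \ref{l:two} we may assume that $k\leqs 3$.

If $k=1$, the carries are the prime divisors of $n$. So $|\mathcal{P}|=1$ exactly when $n=r^a$, or $G=A_n$ and $n=2r^a$ with $r$ odd. The class splits only for $G=A_r$.

If $k=2$, the carries are the odd prime divisors of $n(n-1)$. So $|\mathcal{P}|=1$ exactly when one of $n$ and $n-1$ is a power of $2$ and the other is a prime power. By Lemma \ref{l:cat}, either $n=9$, or $n$ is a Fermat prime, or $n-1$ is a Mersenne prime. In the last two cases the class splits in $A_n$.

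If $k=3$, the carries are the primes $r\geqs 5$ dividing $n(n-1)(n-2)$, together with $2$ when $n$ is even. Suppose $|\mathcal{P}|=1$. Then two of the numbers $n-2,n-1,n$ have the form $2^i3^j$. By Lemma \ref{l:cat}, the consecutive pairs of this form are $(1,2)$, $(2,3)$, $(3,4)$ and $(8,9)$. A pair differing by $2$ is $(1,3)$ or twice a consecutive pair. As $n\geqs 7$, we get $n=8,9,10$ or $18$, with carries $\{2,7\}$, $\{7\}$, $\{2,5\}$ and $\{2,17\}$ respectively. Now \eqref{e:crit} leaves precisely $S_9$, $A_9$ and $A_{10}$.
\end{proof}

\subsection{Imprimitive subgroups}

\begin{prop}
Theorem \ref{t:sym} holds if $H$ is transitive and imprimitive.
\end{prop}

\begin{proof}
Here $\Omega$ consists of the partitions of $\{1,\ldots,n\}$ into parts of size $a$, where $2\leqs a\leqs n/2$. If $r$ is a prime with $a<r\leqs n$, then an $r$-cycle is a derangement. Indeed it cannot fix every part, and permuting $r$ parts would move $ra>r$ points.

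By Ramanujan \cite{Ram}, there are two primes in $(n/2,n]$ when $n\geqs 11$. For $n\leqs 10$, the interval $(a,n]$ contains $\{3,5\}$ or $\{5,7\}$ unless $(n,a)=(10,5)$ or $(6,3)$. For $(10,5)$, the shapes $[7,1^3]$ and $[3^3,1]$ are both derangements. For $(6,3)$ we have $|\Omega|=10$, and $S_3\wr S_2$ contains involutions of all three shapes. So the derangements of prime order are the $5$-cycles, which form one class in $S_6$ and two in $A_6$.
\end{proof}

\subsection{Primitive subgroups}

\begin{prop}
Theorem \ref{t:sym} holds if $H$ is primitive.
\end{prop}

\begin{proof}
By Jordan's theorems \cite[Theorems 13.3 and 13.9]{Wie}, a primitive group not containing $A_n$ has no transposition, no $3$-cycle, and no $5$-cycle if $n\geqs 8$. So if $G$ is almost elusive, then $G=A_n$ and $n\leqs 7$. This leaves $(G,H)=(A_5,D_{10})$, $(A_6,\Li_2(5))$ and $(A_7,\Li_3(2))$. In the last case the $5$-cycles are also derangements. In the first two, $|\Omega|=6$ and $H$ meets the unique class of involutions, while $\Li_2(5)$ contains elements of shape $[3^2]$. So the $3$-cycles are the only derangements of prime order.
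\end{proof}

\section{Rank one groups of Lie type}\label{s:lie}

\begin{thm}\label{t:lie}
Theorem \ref{t:2} holds when $G_0$ is $\Li_2(q)$ with $q\geqs 7$, or is one of the groups $\Un_3(q)$, ${}^2G_2(q)$, ${}^2B_2(q)$ in $\mathcal{B}$.
\end{thm}

Write $q=p^f$. The possibilities for $H$ are taken from \cite[Tables 8.1, 8.2, 8.5, 8.6, 8.16 and 8.43]{BHR}. We use Zsigmondy's theorem \cite{Zs}: for integers $a,n\geqs 2$ there is a prime modulo which $a$ has order $n$, unless $(a,n)=(2,6)$, or $n=2$ and $a+1$ is a power of $2$. Our first lemma applies to every almost simple primitive group.

\begin{lem}\label{l:count}
Let $r$ be a prime.
\begin{itemize}
\item[(i)] If $H_0$ has fewer conjugacy classes of elements, or of subgroups, of order $r$ than $G_0$, then $G_0$ contains a derangement of order $r$.
\item[(ii)] Suppose $G$ is almost elusive and $r$ divides $|G_0|$ but not $|H_0|$. Then $r$ is the only such prime. The elements of order $r$ in $G_0$ form one $G$-class, and all other elements of prime order in $G$ have fixed points.
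\end{itemize}
\end{lem}

\begin{proof}
As $G_0$ is transitive, an element of $G_0$ has a fixed point if and only if it is $G_0$-conjugate to an element of $H_0$. Both parts follow.
\end{proof}

\begin{lem}\label{l:sub}
If $H$ is a subfield subgroup defined over $\mathbb{F}_{q_0}$, where $q=q_0^k$ and $k$ is an odd prime, then $G$ is not almost elusive.
\end{lem}

\begin{proof}
Put $e=2,6,6,4$ for $\Li_2(q)$, $\Un_3(q)$, ${}^2G_2(q)$, ${}^2B_2(q)$ respectively. Modulo any prime divisor of $|H_0|$ other than $p$, the order of $q_0$ is $1$, $2$ or $e$. Maximality gives $q_0\ne 2$ when $e=2$, so there are primes modulo which $q_0$ has orders $k$ and $ek$. Both divide $|G_0|$, and neither divides $|H_0|$.
\end{proof}

These subgroups are excluded from now on.

\subsection{Two-dimensional linear groups}\label{ss:lin}

Let $G_0=\Li_2(q)$ with $q\geqs 7$. We have ${\rm Aut}(G_0)=\PGL_2(q){:}\la\phi\ra$, where $\phi$ is the standard field automorphism of order $f$, and we put $\PSig_2(q)=G_0\la\phi\ra$. If $q=9$ then $\PSig_2(q)=S_6$, and by Theorem \ref{t:sym} we may assume $G\not\leqs S_6$. We recall the classes of elements of prime order (see \cite[Section 3.2]{BG}).
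\begin{itemize}
\item[(L1)] An element of prime order outside $\PGL_2(q)$ is $\PGL_2(q)$-conjugate to a power of $\phi$.
\item[(L2)] For an odd prime $r$ dividing $q^2-1$, the $G_0$-classes of elements of order $r$ are indexed, through their eigenvalues, by $(\Z/r\Z)^\times/\{\pm1\}$. They are fixed by $\PGL_2(q)$, and $\phi$ acts as multiplication by $p$. So they fuse to one $G$-class only if $r\leqs 2f+1$.
\item[(L3)] There is one class of involutions in $G_0$. For odd $q$ there is one more in $\PGL_2(q)$. Exactly one of these two classes has no fixed point on the projective line, and it lies in $G_0$ if and only if $q\equiv 3\pmod 4$.
\item[(L4)] For odd $q$ there are two $G_0$-classes of elements of order $p$. They fuse in $G$ if and only if $G\not\leqs\PSig_2(q)$.
\end{itemize}
With $d=\gcd(2,q-1)$, the possibilities for $H$ are as follows.
\begin{itemize}
\item[(a)] Type $P_1$: here $\Omega$ is the projective line and $|H_0|=q(q-1)/d$.
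\item[(b)] $H_0=D_{2(q-\epsilon)/d}$, of type ${\rm GL}_1(q)\wr S_2$ if $\epsilon=1$ and ${\rm GL}_1(q^2)$ if $\epsilon=-1$.
\item[(c)] $q=q_0^2$ and $H_0=\PGL_2(q_0)$.
\item[(d)] $p\geqs 7$ and $H_0=A_4$, $S_4$ or $A_5$. Either $G\leqs\PSig_2(q)$, or $(G,H)=(\PGL_2(p),S_4)$ with $p\equiv\pm3\pmod 8$.
\end{itemize}

\begin{prop}
Theorem \ref{t:lie} holds for $G_0=\Li_2(q)$ with $q$ even.
\end{prop}

\begin{proof}
Put $\epsilon=1$ in cases (a) and (c). Then $|H_0|$ is always coprime to $q+\epsilon$. If $G$ is almost elusive, then $q+\epsilon=r^a$ with $r\leqs 2f+1$, by Lemma \ref{l:count} and (L2). By Lemma \ref{l:cat}, either $q+\epsilon=9$ or $2^f+\epsilon\leqs 2f+1$. Either way $q=8$.

For $q=8$ all involutions have fixed points. If $\epsilon=1$, then $\Omega$ is the set of $9$ points or of $36$ pairs of points of the projective line, and $\phi$ fixes an element of $\Omega$. By (L1) and (L2), the elements of order $3$ in $G_0$ are the unique class of derangements of prime order. If $\epsilon=-1$, then $|\Omega|=28$, and the three classes of elements of order $7$ fuse exactly when $G=G_0.3$.
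\end{proof}

\begin{prop}
Theorem \ref{t:lie} holds for $G_0=\Li_2(q)$ with $q$ odd.
\end{prop}

\begin{proof}
(a) By (L1), the derangements of prime order lie in $\PGL_2(q)$. They are the elements of odd prime order dividing $q+1$, together with one class of involutions if $q\equiv 3\pmod 4$ or $\PGL_2(q)\leqs G$. If $q+1$ is a power of $2$, then $q=p$ by Lemma \ref{l:cat}, and $G$ is almost elusive.

Otherwise, $G$ is almost elusive if and only if $q+1=2r^a$ for an odd prime $r$, $G\cap\PGL_2(q)=G_0$, and the elements of order $r$ form one $G$-class. Assume the first two conditions. By Zsigmondy's theorem $p$ has order $2f$ modulo $r$, so $\la\phi\ra$ acts semiregularly on the $(r-1)/2$ classes in (L2). The third condition therefore says that $r=2f+1$ and $|G:G_0|=f$. Moreover $f$ has no odd prime divisor $\ell$, as otherwise $p^{f/\ell}+1$ would divide $2r^a$ and so be a multiple of $r$. Thus $r$ is a Fermat prime. We obtain the second and third rows of Table \ref{tab:2} and, for $q=9$, the pair $(\M_{10},3^2{:}Q_8)$.

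(b) Neither $p$ nor any odd prime divisor of $q+\epsilon$ divides $|H_0|$. So $G$ can be almost elusive only if $G\not\leqs\PSig_2(q)$ and $q+\epsilon$ is a power of $2$. Assume this. Then $q=p$ or $9$, the only prime divisors of $|\Omega|=q(q+\epsilon)/2$ are $2$ and $p$, and the elements of order $p$ form one class. It remains to consider involutions.

If $G=\PGL_2(q)$, then the dihedral group $H$ contains involutions inside and outside $G_0$, so $G$ is almost elusive. Otherwise $q=9$, $H_0=D_{10}$, and $G=\M_{10}$ or ${\rm Aut}(A_6)$. The first group is almost elusive, since all its involutions lie in $A_6$. In the second, $H\cap S_6=5{:}4$ contains no odd involution, so the transpositions are a second class of derangements.

(c) The group $H_0$ has one class of elements of order $p$ and $G_0$ has two, so there is a derangement of order $p$. Also $q+1\equiv 2\pmod 4$ has an odd prime divisor, and this does not divide $|H_0|$. So $G$ is not almost elusive.

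(d) All elements of order $p$ are derangements, so by (L4) we may assume $(G,H)=(\PGL_2(p),S_4)$. One of $p\pm1$ is divisible by neither $3$ nor $8$. It has a prime divisor $r\geqs 5$, which gives a second class of derangements.
\end{proof}

\subsection{Three-dimensional unitary groups}

Let $G_0=\Un_3(q)$, and put
\[
d=\gcd(3,q+1),\qquad m=(q^2-q+1)/d.
\]
Then $m>1$ is coprime to $6q(q^2-1)$, and its prime divisors are congruent to $1$ modulo $6$.

\begin{lem}\label{l:eis}
If $q\geqs 4$ is even and $m=r^a$ with $r$ prime, then $a=1$.
\end{lem}

\begin{proof}
If $d=1$ then $(q-1)^2<m<q^2$, and if $d=3$ then $m\equiv 3\pmod 4$. So $m$ is not a square, and $a$ is odd.

Let $\omega$ be a primitive cube root of unity. The ring $\Z[\omega]$ has unique factorisation, its unit group $U$ has order $6$, and $r=\pi\bar\pi$ for non-associate primes $\pi,\bar\pi$. The element $q+\omega$ has norm $dr^a$ and is not divisible by $r$. So we may write $q+\omega=\gamma\pi^a$, where $\gamma$ has norm $d$, and hence $\gamma/\bar\gamma\in U$. Modulo $q$ we have $\gamma\pi^a\equiv\omega$ and $\bar\gamma\bar\pi^a\equiv\bar\omega$. Thus $(\pi/\bar\pi)^a$ lies in the image of $U$ in $(\Z[\omega]/q\Z[\omega])^\times$.

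This last group has order $3q^2/4$, so its quotient by the image of $U$ is a $2$-group. As $a$ is odd, $\pi/\bar\pi$ itself lies in the image of $U$. So $q$ divides $\pi-u\bar\pi$ for some $u\in U$. This element is nonzero, whence $q\leqs 2|\pi|=2\sqrt r$. Now $r^a<q^2\leqs 4r$ and $r\geqs 7$, so $a=1$.
\end{proof}

Let $e_1,e_2,e_3$ be an orthonormal basis of the natural module, and call its $1$-spaces \emph{points}. We have ${\rm Aut}(G_0)=\PGU_3(q){:}\la\phi\ra$, where $\phi$ has order $2f$ and raises coordinates to the $p$th power. The following facts are standard (see \cite[Section 3.3]{BG}).
\begin{itemize}
\item[(U1)] An element of prime order outside $\PGU_3(q)$ is $\PGU_3(q)$-conjugate to a power of $\phi$. All involutions of $\PGU_3(q)$ lie in $G_0$ and are conjugate there.
\item[(U2)] For a prime $r$ dividing $m$, the $(r-1)/3$ classes of elements of order $r$ in $G_0$ are indexed by $(\Z/r\Z)^\times/\la q^2\ra$. They are fixed by $\PGU_3(q)$, and $\phi$ acts as multiplication by $p$. So they fuse to one $G$-class only if $r\leqs 6f+1$.
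\item[(U3)] For odd $p$, the elements of order $p$ in $G_0$ are the transvections (Jordan form $[J_2,J_1]$, one class) and the regular unipotent elements (form $[J_3]$, $d$ classes). No automorphism mixes the two types. A regular unipotent element fixes only one point, which is isotropic.
\end{itemize}
The possibilities for $H$ are as follows.
\begin{itemize}
\item[(a)] Type $P_1$: here $\Omega$ is the set of isotropic points.
\item[(b)] Type ${\rm GU}_2(q)\times{\rm GU}_1(q)$: here $\Omega$ is the set of non-isotropic points.
\item[(c)] Type ${\rm GU}_1(q)\wr S_3$: here $\Omega$ is the set of orthogonal triples of non-isotropic points, and $|H_0|=6(q+1)^2/d$.
\item[(d)] $q$ is odd and $H_0={\rm SO}_3(q)\cong\PGL_2(q)$.
\item[(e)] $|H_0|=3m$.
\item[(f)] $q=p$ is odd and does not divide $|H_0|$.
\item[(g)] $(q,H_0)=(3,\Li_2(7))$, $(5,\M_{10})$ or $(5,A_7)$, and the socle of $H_0$ is irreducible.
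\end{itemize}

\begin{prop}
Theorem \ref{t:lie} holds for $G_0=\Un_3(q)$ in cases {\rm (a)--(d)}.
\end{prop}

\begin{proof}
Here $|H_0|$ is coprime to $m$. Suppose $G$ is almost elusive. By Lemma \ref{l:count} and (U2), we have $m=r^a$ with $r\leqs 6f+1$, and every element of prime order other than $r$ has a fixed point.

In (a), suppose $q+1$ has an odd prime divisor $s$, and let $\lambda\in\mathbb{F}_{q^2}^\times$ have order $s$. Then ${\rm diag}(1,\lambda,\lambda^{-1})$ fixes only the points $\la e_i\ra$, so it is a derangement, a contradiction. Hence $q+1$ is a power of $2$. This gives $f=1$, $r=7$ and $q^2-q+1=7^a$. If $q>3$, then the left side is $3$ modulo $8$ and the right side is $\pm1$. So $q=3$.

In (b)--(d), suppose $q$ is odd. Then $H_0$ misses one of the two types in (U3). Indeed, it has no regular unipotent element in (b), its Sylow $p$-subgroups have order at most $3$ in (c), and it has one class of elements of order $p$ in (d). So $q$ is even. Now Lemma \ref{l:eis} gives $m\leqs 6f+1$, so $q=4$ or $8$. For $q=8$, case (c) is excluded because $7$ does not divide $|H_0|$.

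Four actions remain: (a) with $q=3$, (b) and (c) with $q=4$, and (b) with $q=8$. Their degrees are $2^2\cdot 7$, $2^4\cdot 13$, $2^5\cdot 13$ and $2^6\cdot 3\cdot 19$. In each case $m=6f+1$ is prime and $p$ is a primitive root modulo $m$. So the derangements of order $m$ form one class if and only if $G$ projects onto $\la\phi\ra$.

By (U1), no involution is a derangement, and neither is any element of prime order outside $\PGU_3(q)$. This is because $|H_0|$ is even and $\phi$ fixes an element of $\Omega$: it fixes each $\la e_i\ra$, and for $q=3$ it fixes the isotropic point $\la e_1+e_2+e_3\ra$. This settles $q=3$ and $q=4$.

For $q=8$ we must still consider $x\in\PGU_3(8)$ of order $3$. Lift $x$ to a unitary matrix $\hat x$ with $\hat x^3=\mu I$, where $\mu^9=1$. If $\mu^3=1$, we can rescale so that $\hat x^3=I$. The module is then an orthogonal sum of eigenspaces, so $x$ fixes a non-isotropic point. If $\mu$ has order $9$, then $\hat x$ is irreducible with determinant $\mu$, so $x$ is a derangement outside $G_0$. The map $e_1\mapsto e_2\mapsto e_3\mapsto\mu e_1$ is such an element. Hence $G$ is almost elusive if and only if it projects onto $\la\phi\ra$ and does not contain $\PGU_3(8)$, that is, $G=G_0.6$.
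\end{proof}

\begin{prop}
Theorem \ref{t:lie} holds for $G_0=\Un_3(q)$ in cases {\rm (e)--(g)}.
\end{prop}

\begin{proof}
In (e), the involutions of $G_0$ are derangements. If $p$ is odd, then a Sylow $p$-subgroup of $H_0$ has order at most $3$, so one of the types in (U3) gives a second class. If $p=2$, then one of $q\pm1$ is coprime to $3m$, and any of its prime divisors gives a second class. In (f), both types in (U3) are derangements.

In (g), the socle of $H_0$ is generated by two elements of order $p$, and $H_0$ has one class of such elements. Two transvections have a common fixed point, so these elements are regular unipotent and the transvections are derangements. If $q=5$, then $H_0$ also misses two of the three regular unipotent classes, so $G$ is not almost elusive. If $q=3$, then $|\Omega|=36$ and there is only one regular unipotent class. Here $H$ is $\Li_2(7)$ or $\PGL_2(7)$, and it meets every class of involutions of $G$ by (U1). So $G$ is almost elusive.
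\end{proof}

\subsection{Ree and Suzuki groups}

\begin{prop}
If $G_0={}^2G_2(q)$ or ${}^2B_2(q)$ lies in $\mathcal{B}$, then $G$ is not almost elusive.
\end{prop}

\begin{proof}
Put $s=\sqrt{pq}$. In the table below, the numbers in the middle column are pairwise coprime divisors of $|G_0|$, all greater than $1$. They are odd, and for ${}^2G_2(q)$ they are also coprime to $3$.
\[
\begin{array}{lll} \hline
G_0 & \mbox{Divisors} & \mbox{Possibilities for } |H_0| \\ \hline
{}^2G_2(q) & (q-1)/2,\ (q+1)/4,\ q\pm s+1 & q^3(q-1),\ q(q^2-1),\ 6(q+1),\ 6(q\pm s+1) \\
{}^2B_2(q) & q-1,\ q\pm s+1 & q^2(q-1),\ 2(q-1),\ 4(q\pm s+1) \\ \hline
\end{array}
\]
In every case $|H_0|$ is coprime to at least two of these divisors, and Lemma \ref{l:count}(ii) applies.
\end{proof}

Theorem \ref{t:lie} is now proved.

\section{Sporadic groups}\label{s:spor}

We take conjugacy classes and their fusion in $G_0.2$ from \cite{ATLAS}. The maximal subgroups are listed in \cite{ATLAS,Wil}, and the list for the Monster is completed and corrected in \cite{DLP,DLPP}. By Lemma \ref{l:count}(ii), an almost elusive group satisfies the following condition.
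\begin{itemize}
\item[($\dagger$)] At most one prime $r$ divides $|G_0|$ but not $|H_0|$. If there is such a prime, then the elements of order $r$ in $G_0$ form one $G$-class.
\end{itemize}

\begin{prop}
Theorem \ref{t:2} holds when $G_0={}^2F_4(2)'$.
\end{prop}

\begin{proof}
Every element of prime order in $G$ lies in $G_0$. The classes are \texttt{2A}, \texttt{2B}, \texttt{3A}, \texttt{5A}, \texttt{13A} and \texttt{13B}, and the last two fuse in $G_0.2$. The centralisers in $G_0$ of elements in \texttt{2A}, \texttt{2B} and \texttt{5A} have orders $2^{11}\cdot 5$, $2^9\cdot 3$ and $50$. Condition ($\dagger$) leaves $H_0=\Li_3(3){:}2$, $13{:}6$ or $\Li_2(25)$, and also $H_0=5^2{:}4A_4$ with $G=G_0.2$.

In the first three groups every involution commutes with an element of order $3$, and so lies in \texttt{2B}. Thus \texttt{2A} consists of derangements. The first two groups also miss \texttt{5A}. For $\Li_2(25)$ we have $|\Omega|=2^8\cdot 3^2$, and \texttt{2A} is the only class missed.

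The group $5^2{:}4A_4$ meets \texttt{3A} and \texttt{5A}, and it meets \texttt{2B} since it has elements of order $6$. As the normaliser of a Sylow $5$-subgroup, it contains the centraliser of an element of order $5$, and so it meets \texttt{2A}. The elements of order $13$ are therefore the only derangements of prime order.
\end{proof}

\begin{thm}
No almost simple primitive group with sporadic socle is almost elusive.
\end{thm}

\begin{proof}
Condition ($\dagger$) is read off from the orders of the maximal subgroups. For example, ${\rm Co}_1$ has two classes of elements of order $23$, so $23$ must divide $|H|$. This leaves ${\rm Co}_2$, ${\rm Co}_3$ and $2^{11}{:}\M_{24}$. No subgroup survives when $G_0$ is $\M_{23}$, ${\rm J}_1$, ${\rm J}_4$, ${\rm Ly}$, ${\rm Th}$, ${\rm Fi}_{23}$, $\mathbb{B}$ or $\mathbb{M}$. Altogether, ($\dagger$) holds only for $(G,H_0)=(\M_{11},\Li_2(11))$ or $(\M_{22}.2,\Li_3(4))$, and for the pairs $(G_0,H_0)$ in Table \ref{tab:3}.

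\begin{table}[ht]
\[
\begin{array}{llll} \hline
G_0 & H_0 & \multicolumn{2}{l}{\mbox{Primes}} \\ \hline
\M_{12} & \M_{11},\ \Li_2(11) & 2\ (1,2) & 3\ (1,2) \\
 & 2\times S_5,\ A_5 & 3\ (1,2) & 11 \\
\M_{24} & \M_{23} & 2\ (1,2) & 3\ (1,2) \\
{\rm J}_2 & 3.A_6.2,\ 2^{1+4}{:}A_5,\ A_4\times A_5,\ A_5 & 5\ (1,2) & 7 \\
 & A_5\times D_{10},\ 5^2{:}D_{12} & 3\ (1,2) & 7 \\
{\rm J}_3 & \Li_2(16){:}2 & 3\ (1,2) & 19 \\
{\rm HS} & \M_{22},\ \M_{11} & 2\ (1,2) & 5\ (1,3) \\
 & \Li_3(4){:}2,\ S_8 & 5\ (1,3) & 11 \\
{\rm McL} & \M_{22},\ \M_{11} & 3\ (1,2) & 5\ (1,2) \\
{\rm Suz} & G_2(4) & 3\ (2,3) & 11 \\
{\rm Co}_3 & \M_{23} & 2\ (1,2) & 3\ (1,3) \\
{\rm Co}_2 & \M_{23} & 2\ (1,3) & 3\ (1,2) \\
{\rm Co}_1 & {\rm Co}_2,\ {\rm Co}_3,\ 2^{11}{:}\M_{24} & 7\ (1,2) & 13 \\
{\rm He} & 2^2.\Li_3(4){:}S_3,\ 3.S_7 & 7\ (1,3) & 17 \\
{\rm Ru} & \Li_2(29) & 5\ (1,2) & 13 \\
{\rm O'N} & {\rm J}_1 & 7\ (1,2) & 31 \\
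{\rm Fi}_{22} & 2.\Un_6(2) & 3\ (3,4) & 13 \\
 & 2^{10}{:}\M_{22} & 3\ (1,4) & 13 \\
{\rm Fi}_{24}' & {\rm Fi}_{23} & 7\ (1,2) & 29 \\
{\rm HN} & A_{12} & 5\ (2,4) & 19 \\
 & 2.{\rm HS}.2 & 3\ (1,2) & 19 \\ \hline
\end{array}
\]
\caption{The remaining sporadic cases}\label{tab:3}
\end{table}

Each row of the table names two primes. An entry $r\ (a,b)$ means that $H_0$ has $a$ conjugacy classes of subgroups of order $r$ and $G_0$ has $b$. An entry $r$ alone means that $r$ does not divide $|H_0|$. The value $a=1$ often follows from Sylow's theorem, and the other values come from the \textsc{Atlas} classes of the nonabelian composition factor of $H_0$. By Lemma \ref{l:count}(i), there are derangements of both orders.

The action of $\M_{11}$ on the cosets of $\Li_2(11)$ is elusive. Finally, consider $\M_{22}.2$ on $22$ points, where the elements of order $11$ are derangements. The group $\M_{24}$ contains an involution of shape $[2^{12}]$. It lies in the stabiliser $\M_{22}.2$ of any one of its $2$-cycles, and it is a derangement on the other $22$ points. So this group is not almost elusive either.
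\end{proof}

Together with Theorems \ref{t:sym} and \ref{t:lie}, these two results establish Theorem \ref{t:2}.

\end{document}
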